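# Static Pricing: Universal Guarantees for Networks of Substitutable Reusable Resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a firm that owns several pools of reusable resources and serves several classes of price-sensitive customers. Each class can be served from an arbitrary subset of the pools. Arrivals are Poisson, revenue curves are concave, and service times follow general resource-dependent distributions. An optimal policy adapts both prices and assignments to the state of the whole network. The best guarantee previously known for arbitrary capacities was 50%.

We prove that one fixed price for each class and resource, with a rule that assigns units by how long they have been idle, retains 75% of the profit, market share, and service level of any dynamic policy. This holds for all classes at once and on every network. If every pool has at least four units, the guarantee is at least 78.9%, the constant known for a single resource. If every pool has at least six units, we determine the worst-case profit ratio exactly. It equals the single-resource ratio, so the network causes no additional loss. The proof rests on two inequalities for overflow traffic, derived from a log-concave representation of the steady state.

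## 1. Introduction

Firms that rent out reusable resources seldom own just one kind. A car rental branch keeps several categories of vehicles, and a customer who asks for a compact car can be given a sedan. A hotel has several room types. A cloud provider runs several generations of machines, and a job may fit on some and not on others. A supplier of rotable spare parts may stock several versions of a component, each approved for different aircraft.

In these settings the resources are *substitutes*: when one pool runs out, its demand moves to others. Substitution is most valuable when pools are small. It also couples all pricing decisions, since a cheap sale from one pool can displace a valuable customer of another. A policy that optimizes profit, market share, or service level must therefore track every pool, and even the elapsed duration of every rental. Many firms instead publish a price list.

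For a single pool, Besbes, Elmachtoub, and Sun (2022) showed that a static price retains $15/19\approx 78.9\%$ of all three metrics, whatever the parameters. They named multiple customer classes and resource types as an open direction. We take up that question for substitutes. *How much does a fixed price list lose in an arbitrary network of reusable resources?*

We consider a loss system with an arbitrary compatibility graph between classes and resources. Under a static policy, each class sees one fixed price per resource and pays the lowest price among the resources in stock. The firm may then give a free upgrade, using a rule that favors the unit idle the longest. Our contributions are as follows.

- **A universal guarantee.** For every dynamic policy, some static policy retains $3/4$ of each class's profit, each class's service level, and the sales of each resource to each class. More precisely, the guarantee is $\min_j\alpha_{C_j}$, where $C_j$ is the size of pool $j$ and $\alpha_C\ge 3/4$ is explicit (Theorem 1). For every $C$, this is the best simultaneous guarantee for these policies (Proposition 1).

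- **The exact value of dynamic pricing.** The guarantee is at least $15/19$ when all pools have four or more units. When all have six or more, the worst-case profit ratio over all networks is exactly $\min_j\{1-B_{C_j}(C_j-1)\}$, where $B_C$ is the Erlang loss formula (Theorem 2).

- **Two inequalities for overflow traffic.** Overflow is usually burstier than Poisson traffic, and it makes pools run out together. Under longest-idle assignment we control both effects. A pool is full no more often than an isolated Erlang system with the same occupancy. Each pool also receives a guaranteed share of the customers who may use it.

Any guarantee above $1/2$ has to use overflow. Consider $n$ single-unit resources and one fully flexible class with offered load $n$. Sending each customer to a resource chosen in advance serves at most half of the demand, while pooling serves almost all of it for large $n$.

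Table 1 compares our guarantee with the one obtained by splitting demand according to a fluid relaxation.

| Units per pool, $C$ | 1 | 2 | 3 | 4 | 5 | 6 | 10 |
|---|---|---|---|---|---|---|---|
| Fluid splitting, $1-B_C(C)$ | .500 | .600 | .654 | .689 | .715 | .735 | .785 |
| **Any network, $\alpha_C$** | **.750** | **.769** | **.783** | **.793** | **.801** | **.808** | **.832** |
| Single resource, $1-B_C(C-1)$ | 1 | .800 | .789 | .794 | .801 | .808 | .832 |

*Table 1. Guarantees relative to the optimal dynamic policy, rounded to three digits.*

### 1.1. Literature review

For one resource, Levi and Radovanović (2010) obtained the guarantee $1-B_C(C)\ge 1/2$ from a fluid relaxation. Besbes et al. (2022) compared directly with the dynamic optimum and obtained $15/19$. Elmachtoub and Shi (2023) proved the bound $1-B_C(C-1)$ for multiple classes and general service times. They also treat networks in which customers require bundles, so that resources are complements. Elmachtoub and Shi (2026) give tight guarantees for vehicle sharing, where a customer is served only from her origin. Their result includes the tightness of $1-B_C(C-1)$ for one resource. Our capacity constraint comes from their use of Little's law. Balseiro, Ma, and Zhang (2023) study the benefit of a second price.

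For substitutable reusable resources, constant-factor guarantees appear in Owen and Simchi-Levi (2018), Rusmevichientong, Sumida, and Topaloglu (2020), Feng, Niazadeh, and Saberi (2022), and Aminian, Niazadeh, and Nuti (2026). Several of these models allow features that ours does not, such as time-varying demand or class-dependent durations. For arbitrary capacities their guarantees do not exceed $1/2$, and $1/2$ cannot be improved against a fluid benchmark. Bei, Tang, and Wu (2026) slightly exceed $1/2$ under adversarial arrivals, with rewards that depend only on the resource. We know of no earlier universal guarantee above $1/2$ for static prices in our model.

Our relaxation uses the fact that an online policy can offer a resource only as often as it is available. Such constraints appear in Papadimitriou et al. (2021) and Torrico and Toriello (2022). Aouad and Sarıtaç (2022) use one to obtain $1-1/e$ for stationary bipartite matching with abandonment.

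The product form and insensitivity of loss systems under longest-idle assignment are due to Adan and Weiss (2012); see also Haji (2015). We write their distribution in terms of idle times. We then apply the theorem of Prékopa (1973) and the four functions theorem of Ahlswede and Daykin (1978). The lattice property we use is called translation submodularity in discrete convex analysis (Murota 2003).

### 1.2. Organization

Section 2 presents the model and bounds the benchmark. Section 3 proves the general guarantee and its tightness. Section 4 sharpens it for larger pools, and Section 5 concludes. The lemmas are proved in the appendix.

## 2. Model and Preliminaries

### 2.1. Pricing model for a network of reusable resources

There are $n$ resources, and resource $j$ has $C_j$ identical units. Service times are independent. On resource $j$ they are positive and identically distributed, with finite mean $m_j$. A resource is *available* if it has an idle unit, and *full* otherwise.

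There are finitely many customer classes, which arrive as independent Poisson processes. Class $i$ has rate $\Lambda_i$ and can be served by any resource in a set $N_i$. Serving it from resource $j$ costs $c_{ij}$. Each customer has an independent private valuation for being served. Customers who do not buy are lost.

We work with purchase probabilities. To *quote* $q\in[0,1]$ to class $i$ is to post the price $p_i(q)$ at which a customer buys with probability $q$. Ties at atoms of the valuation distribution are broken at random. We assume that $R_i(q)=q\,p_i(q)$ is concave and continuous on $[0,1]$, with $R_i(0)=0$.

At each arrival, a *dynamic policy* either declines the customer or selects an available compatible resource and a quote. It may randomize and use the entire history. It may even observe the remaining service times of rentals in progress.

A *static policy* is a fixed matrix $(q_{ij})$, with $q_{ij}=0$ for $j\notin N_i$. Resource $j$ is always listed to class $i$ at the price $p_i(q_{ij})$, and $q_{ij}=0$ means that it is not listed. A class-$i$ arrival is handled as follows.

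1. She faces the lowest listed price among the available resources. That is, her quote is $Q=\max\{q_{ij}: j\text{ available}\}$, with $\max\emptyset=0$.
2. If she buys, the firm draws $U$ uniformly from $(0,Q]$. It gives her the unit that has been idle longest among the resources with $q_{ij}\ge U$.

The unit she receives is listed at no less than the price she paid. The firm needs to know only the order in which its idle units were returned. With one resource, this is simply one price per class.

To avoid ergodicity conditions on the service times, we start a static policy in the stationary law of Lemma 2 below. The firm can do so by withholding some units for a random initial period and drawing initial idle times for the others. With exponential service times, the initial state does not affect long-run performance.

### 2.2. Performance metrics

For a policy $\pi$ we consider three families of metrics.

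- The profit rate $\mathcal P_i^\pi$ is earned from class $i$.
- The market share $\mathcal{MS}_{ij}^\pi$ is the rate at which class $i$ is served by resource $j$.
- The service level $\mathcal{SL}_i^\pi$ is the fraction of time that some resource in $N_i$ is available.

Each is the $\liminf$, as $H\to\infty$, of the corresponding expected average over $[0,H]$. A guarantee for every metric yields the same guarantee for any nonnegative combination of them. We write $V^*$ and $V^s$ for the suprema of the total profit rate over dynamic and static policies.

### 2.3. Analysis of the benchmark

We summarize a dynamic policy by three kinds of averages. The number $o_{ij}$ is the fraction of class-$i$ arrivals who are offered resource $j$, and $x_{ij}$ is the resulting sales rate. The number $a_j$ is the fraction of time that $j$ is available.

Call a nonnegative triple $(o,x,a)$ a *plan* if $o_{ij}=0$ for $j\notin N_i$ and
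$$
x_{ij}\le\Lambda_i o_{ij},\qquad \sum_j o_{ij}\le 1,\qquad o_{ij}\le a_j\le 1,\qquad m_j\sum_i x_{ij}\le C_j-a_j. \tag{1}
$$
Let $\bar q_{ij}=x_{ij}/(\Lambda_i o_{ij})$ be the average quote, with $0/0=0$.

**Lemma 1.** *For every dynamic policy $\pi$ there is a plan such that, for all $i$ and $j$,*
$$
\mathcal P_i^\pi\le\sum_j\big(\Lambda_i o_{ij}R_i(\bar q_{ij})-c_{ij}x_{ij}\big),\qquad
\mathcal{MS}_{ij}^\pi\le x_{ij},\qquad
\mathcal{SL}_i^\pi\le\min\Big\{1,\sum_{j\in N_i}a_j\Big\}.
$$
*The total profit rate of $\pi$ is at most the sum over $i$ of the first bound.*

These bounds are concave in $(o,x,a)$. A best plan for any weighted objective therefore solves a small concave program.

## 3. Static Pricing Guarantee for Arbitrary Networks

For an Erlang loss system with $C$ units and offered load $\rho$, the blocking probability and the mean number of busy units are
$$
B_C(\rho)=\frac{\rho^C/C!}{\sum_{k=0}^C\rho^k/k!},\qquad L_C(\rho)=\rho\,(1-B_C(\rho)).
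$$
Both increase strictly in $\rho$. Abbreviating them by $B$ and $L$, define
$$
\psi_C(\rho)=\frac{1-B+BL}{1-B+BC},\qquad \alpha_C=\min_{\rho\ge C-1}\psi_C(\rho). \tag{2}
$$
We have $\psi_C(\rho)<1$ for $\rho>0$, and $\psi_C(\rho)\to1$ as $\rho\to\infty$. So the minimum is attained and $\alpha_C<1$. Substituting $\rho=C-1$ gives
$$
\alpha_C\le\psi_C(C-1)=1-B_C(C-1). \tag{3}
$$

**Theorem 1.** *Let $\alpha=\min_j\alpha_{C_j}$. Then $\alpha\ge 3/4$. For every dynamic policy $\pi$ there is a static policy $\sigma$ such that, for all $i$ and $j$,*
$$
\mathcal P_i^\sigma\ge\alpha\,\mathcal P_i^\pi,\qquad
\mathcal{MS}_{ij}^\sigma\ge\alpha\,\mathcal{MS}_{ij}^\pi,\qquad
\mathcal{SL}_i^\sigma\ge\alpha\,\mathcal{SL}_i^\pi .
$$
*Moreover, $V^s\ge\alpha V^*$.*

The guarantee does not depend on the compatibility graph, the number of classes or resources, the arrival rates, or the service time distributions.

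The static prices have a simple description. Given a plan, we choose them so that each resource sells to each class at exactly $\alpha$ times the planned rate. Only the plan is needed, not the dynamic policy. The main task is to show that such prices exist.

### 3.1. Proof of Theorem 1

The proof has three steps. We first describe the steady state of a static policy. We then show that a resource with spare capacity serves a substantial share of the customers who may use it. Finally, we choose the prices and compare the metrics. Fix a plan $(o,x,a)$ given by Lemma 1.

**Step 1.** Fix a static policy, and let $S_i(u)=\{j:q_{ij}\ge u\}$ for $u\in(0,1]$. The purchase decision and the firm's draw can be generated by one uniform variable $u$: the customer buys if $u\le Q$, and then $U=u$.

The system can thus be described as follows. Each class-$i$ arrival carries a random *list* $S_i(u)$. She takes the longest-idle unit of the resources on her list, and she is lost if all of them are full. Let $\lambda_S$ be the total arrival rate of list $S$. A resource that lies on no list of positive rate is always idle. We call the other resources *active* and consider only them in Steps 1 and 2.

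Give each unit $e$ a clock $X_e$. It equals the unit's idle time if the unit is idle, and minus its remaining service time otherwise. Let $j(e)$ be the resource of unit $e$, and define the convex function
$$
\Phi(t)=\sum_{S\ne\emptyset}\lambda_S\Big(\max_{j\in S}t_j\Big)^+ .
$$
For a vector $y$ indexed by units, let $t_j(y)=\max\{y_e:j(e)=j\}$.

**Lemma 2.** *The clock process has a stationary law under which $(X_e^+)_e$ is distributed as $(Y_e^+)_e$, where $Y$ has density proportional to*
$$
e^{-\Phi(t(y))}\prod_e\mathbf 1\{y_e>-m_{j(e)}\}.
$$

Let $T=t(Y)$. Its density is proportional to
$$
e^{-\Phi(t)}\prod_j h_j(t_j),\qquad h_j(s)=(m_j+s)^{C_j-1}\mathbf 1\{s>-m_j\}, \tag{4}
$$
and is therefore log-concave. Resource $j$ is available exactly when $T_j>0$, and then $T_j$ is its longest idle time. For a set $S$ of active resources, define
$$
\beta(S)=\mathbb P(T_k\le 0\ \text{for all }k\in S),\qquad
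w_j(S)=\mathbf 1\{j\in S\}\,\mathbb P\Big(T_j=\max_{k\in S}T_k>0\Big).
$$
A customer with list $S$ is lost with probability $\beta(S)$ and served by $j$ with probability $w_j(S)$. In particular, $\sum_j w_j(S)=1-\beta(S)$. Write $\beta_j=\beta(\{j\})\in(0,1)$.

**Step 2.** The next two lemmas hold for arbitrary list rates.

**Lemma 3.** *For every set $S$ of active resources and every $j\in S$,*
$$
w_j(S)\ \ge\ \frac{1-\beta_j}{\beta_j}\,\beta(S).
$$

The right-hand side is the share that $j$ would receive if it were independent of the other resources and always tried last. The lemma says that positive correlation never pushes it below this share.

**Lemma 4.** *If $\beta_j=B_{C_j}(\rho)$, then the mean number of busy units of resource $j$ is at least $L_{C_j}(\rho)$.*

Suppose now that resource $j$ has at most $\alpha(C_j-a_j)$ busy units on average. We claim that
$$
w_j(S)\ \ge\ \frac{\alpha a_j}{1-\alpha}\,\beta(S)\qquad\text{for all }S\ni j. \tag{5}
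$$
Write $C=C_j$, choose $\rho$ with $B:=B_C(\rho)=\beta_j$, and let $L=L_C(\rho)$. By Lemma 3 it suffices to show that $\alpha a_jB\le(1-\alpha)(1-B)$.

If $\rho\le C-1$, then (3) gives $1-B\ge\alpha$, and the inequality follows from $a_j\le1$. If $\rho>C-1$, then $\alpha\le\psi_C(\rho)$, which rearranges to
$$
B(\alpha C-L)\le(1-\alpha)(1-B).
$$
Lemma 4 gives $L\le\alpha(C-a_j)$, that is, $\alpha a_j\le\alpha C-L$. This proves (5).

**Step 3.** Set $q_{ij}=0$ when $x_{ij}=0$. Let each remaining $q_{ij}$ range over $[\alpha x_{ij}/\Lambda_i,\,1]$. On this box the set of active resources is fixed. The sales rates are
$$
z_{ij}(q)=\Lambda_i\int_0^1 w_j(S_i(u))\,du\ \le\ \Lambda_i q_{ij}.
$$
They are continuous in $q$. Indeed, each class's list rates are continuous in $q$. Also, $\Phi(t)\ge\epsilon\max_j t_j^+$ throughout the box for some $\epsilon>0$, so dominated convergence applies to (4).

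Since $z_{ij}\le\Lambda_iq_{ij}$, the map
$$
q_{ij}\ \longmapsto\ \min\Big\{1,\ q_{ij}+\frac{\alpha x_{ij}-z_{ij}(q)}{\Lambda_i}\Big\}
$$
sends the box into itself. By Brouwer's theorem it has a fixed point, which we take as $\sigma$. At this point,
$$
z_{ij}\le\alpha x_{ij},\quad\text{with equality whenever } q_{ij}<1. \tag{6}
$$
By Little's law and (1), resource $j$ has $m_j\sum_i z_{ij}\le\alpha(C_j-a_j)$ busy units on average. Hence (5) holds for every active resource.

Fix a class $i$, and let $Q$ be its stationary quote. For $t\in(0,1]$, define
$$
g_j(t)=\int_0^t w_j(S_i(u))\,du,\qquad
g(t)=\sum_j g_j(t)=\int_0^t\big(1-\beta(S_i(u))\big)\,du=\mathbb E\min\{Q,t\}.
$$
If $q_{ij}\ge t$, then $j\in S_i(u)$ for all $u\le t$. Integrating (5) gives the following implication:
$$
g(t)\le\alpha t\ \text{ and }\ q_{ij}\ge t
\quad\Longrightarrow\quad
g_j(t)\ge\frac{\alpha a_j}{1-\alpha}\big(t-g(t)\big)\ge\alpha a_jt\ge\alpha o_{ij}t. \tag{7}
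$$

**Step 3a: market share.** By (6) and (1), $g(1)=\sum_j z_{ij}/\Lambda_i\le\alpha$. If $q_{ij}=1$, then (7) gives $z_{ij}\ge\alpha\Lambda_io_{ij}\ge\alpha x_{ij}$. Together with (6), this shows that
$$
z_{ij}=\alpha x_{ij}\qquad\text{for all } i,j. \tag{8}
$$

**Step 3b: profit.** Let $\bar Q$ equal $\bar q_{ij}$ with probability $\alpha o_{ij}$ for each $j$, and $0$ with the remaining probability. By (8), $\mathbb EQ=\mathbb E\bar Q$. We claim that, for all $t\in(0,1]$,
$$
g(t)\ \ge\ \alpha\sum_j o_{ij}\min\{\bar q_{ij},t\}=\mathbb E\min\{\bar Q,t\}. \tag{9}
$$
The right-hand side is at most $\alpha t$, so we may assume $g(t)\le\alpha t$. We then compare term by term. If $q_{ij}\ge t$, then $g_j(t)\ge\alpha o_{ij}t$ by (7). If $q_{ij}<t$, then $g_j(t)=g_j(1)=\alpha o_{ij}\bar q_{ij}$ by (8). Summing over $j$ proves (9).

A piecewise linear concave function that vanishes at $0$ is a linear function plus a nonnegative combination of the functions $\min\{\cdot,t\}$. Such functions approximate $R_i$ uniformly. Equality of the means and (9) therefore give
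$$
\mathbb E R_i(Q)\ \ge\ \mathbb E R_i(\bar Q)=\alpha\sum_j o_{ij}R_i(\bar q_{ij}).
$$
By (8), the service cost is exactly $\alpha\sum_j c_{ij}x_{ij}$. Lemma 1 now yields $\mathcal P_i^\sigma\ge\alpha\mathcal P_i^\pi$, and the same bound for total profit.

**Step 3c: service level.** If some resource in $N_i$ is inactive, then $\mathcal{SL}_i^\sigma=1$. Otherwise let $s=\min\{1,\sum_{j\in N_i}a_j\}$. Summing (5) over $j\in N_i$ gives
$$
1-\beta(N_i)\ \ge\ \frac{\alpha s}{1-\alpha}\,\beta(N_i)\ \ge\ \frac{\alpha s}{1-\alpha s}\,\beta(N_i).
$$
Hence $\mathcal{SL}_i^\sigma=1-\beta(N_i)\ge\alpha s\ge\alpha\,\mathcal{SL}_i^\pi$.

The following lemma completes the proof of Theorem 1.

**Lemma 5.** *For every $C\ge1$, $\alpha_C\ge\alpha_1=3/4$.*

### 3.2. Tightness of analysis

No constant in Theorem 1 can be increased.

**Proposition 1.** *Let $C\ge1$ and $\gamma>\alpha_C$. There is an instance with two resources of $C$ units each, and a dynamic policy $\pi$, such that no static policy $\sigma$ satisfies $\mathcal{MS}_{ij}^\sigma\ge\gamma\,\mathcal{MS}_{ij}^\pi$ for all $i,j$.*

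*Proof.* Let $\rho^*$ attain the minimum in (2). If $\rho^*=C-1$, use the instance in the proof of Theorem 2, in which profit is a positive combination of sales rates.

Suppose that $\rho^*>C-1$. Let $B^*=B_C(\rho^*)$, $L^*=L_C(\rho^*)$, and $a=C-L^*/\alpha_C$. The equation $\alpha_C=\psi_C(\rho^*)$ reads
$$
\alpha_C\,a\,B^*=(1-\alpha_C)(1-B^*). \tag{10}
$$
Also, $\alpha_C=(1-B^*)(1+\rho^*B^*)/(1+(C-1)B^*)>1-B^*$. So (10) gives $0<a<1$.

Let both resources have exponential service times with mean $\delta$. Class 1 has rate $1$ and can use either resource. Class 2 has rate $\delta^{-2}$ and can use only resource 1.

The dynamic policy serves class 1 from resource 1 if possible, and otherwise from resource 2. It serves all of class 2 when resource 1 has at least two idle units. When exactly one is idle, it serves class 2 at rate $C(1-a)/(a\delta)$. In the limit $\delta\to0$, resource 1 has one idle unit with probability $a$ and none with probability $1-a$. Thus
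$$
\mathcal{MS}_{11}^\pi\to a,\qquad \mathcal{MS}_{12}^\pi\to1-a,\qquad \delta\,\mathcal{MS}_{21}^\pi\to C-a .
$$

Suppose that static policies attain the fraction $\gamma$ of these rates along a sequence $\delta\to0$. Pass to a subsequence on which $q_{12}\to r$ and the offered load $\rho_\delta=q_{21}/\delta$ of class 2 converges to some $\rho\in[0,\infty]$. Then $r\ge\gamma(1-a)>0$ and $\rho\ge\gamma(C-a)>0$. Resource 1 is available with probability at most $C/\rho_\delta$, by Little's law. Since it must serve class 1, we have $\rho<\infty$.

By (4) and dominated convergence, the density of $(T_1/\delta,T_2)$ converges to a multiple of
$$
(1+s)^{C-1}e^{-\rho s^+}\cdot t^{C-1}e^{-rt},\qquad s>-1,\ t>0 .
$$
Hence $\mathbb P(T_1>0)\to1-B_C(\rho)$ and $\mathbb P(T_2>T_1^+)\to1$. The requirement on class 2 gives $L_C(\rho)\ge\gamma(C-a)>L^*$, so $\rho>\rho^*$.

In the limit, class 1 is served by resource 1 only when its list omits resource 2. Therefore
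$$
\gamma a\ \le\ (1-r)\big(1-B_C(\rho)\big)\ <\ \big(1-\alpha_C(1-a)\big)(1-B^*)\ =\ \alpha_C\,a,
$$
where the equality follows from (10). This contradicts $\gamma>\alpha_C$. ∎

### 3.3. Other demand models

Take $p_i$ constant and $c_{ij}=p_i-r_{ij}$. The model then becomes bipartite matching of reusable resources with arbitrary edge rewards $r_{ij}$, and Theorem 1 gives $3/4$ of the optimal online policy.

Because (8) is an equality, it also covers customers who have private preferences among the resources. The idea of scaling all allocation probabilities by a common factor to preserve incentives appears in Alaei (2014).

**Corollary 1.** *Suppose that a customer's class $i$ is private and that she values resource $j$ at $v_{ij}$. Let a dynamic policy post nonnegative prices on the available resources, with each customer buying her preferred resource or nothing. Then some fixed menu of lotteries over resources earns at least $\alpha$ times its profit from risk-neutral customers who do not observe the state.*

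*Proof.* Along a suitable sequence of horizons, let $x_{ij}$ be the limiting sales rates and $\bar p_{ij}$ the limiting average prices paid. As in Lemma 1, these rates form a plan with $o_{ij}=x_{ij}/\Lambda_i$. Choose $q$ satisfying (8).

Option $i$ of the menu serves the customer from the random list $S_i(u)$, and charges $\bar p_{ij}$ if she receives resource $j$. A class-$i$ customer who selects option $k$ obtains expected utility $\alpha\sum_j o_{kj}(v_{ij}-\bar p_{kj})$. This is $\alpha$ times the average utility she would obtain under the dynamic policy by copying the choices of class $k$. It is therefore maximal, and nonnegative, at $k=i$. All sales and payments are scaled by $\alpha$. ∎

## 4. Sharpening the Bound for Larger Pools

We now evaluate the guarantee when no pool is very small, and determine the worst-case profit ratio.

**Theorem 2.** *If $C_j\ge4$ for all $j$, then $\alpha\ge15/19$. If $C_j\ge6$ for all $j$, then*
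$$
\inf\frac{V^s}{V^*}\ =\ \alpha\ =\ \min_j\big\{1-B_{C_j}(C_j-1)\big\}\ \ge\ \frac45,
$$
*where the infimum is over all instances with these capacities and $V^*>0$.*

So once each pool has six units, no pattern of substitution makes dynamic pricing more valuable than it can be for an isolated pool. The upper bound holds for all capacities and every assignment rule. In particular, the worst-case profit ratio over all instances lies in $[3/4,\,15/19]$.

The proof uses the following properties of the Erlang formula.

**Lemma 6.** *We have $\alpha_4,\alpha_5\ge15/19$. For $C\ge6$, we have $\alpha_C=1-B_C(C-1)\ge4/5$.*

*Proof of Theorem 2.* The lower bounds follow from Theorem 1 and Lemma 6. The upper bound concerns a single resource and is known (Elmachtoub and Shi 2026). We include a short argument.

Fix a resource with $C\ge2$ units, and let
$$
\varphi(\rho)=\frac1{1-B_C(\rho)}=1+\frac{\rho B_{C-1}(\rho)}{C}.
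$$
The carried load of an Erlang system is concave in its offered load (Harel 1990), so $\varphi$ is convex. Write its tangent at $\rho_0=C-1$ as $\varphi'(\rho_0)(\rho+\kappa)$. Since $L_C(\rho)=\rho/\varphi(\rho)$ has positive derivative, $\kappa>0$.

Let two classes be compatible with this resource only. Costs are zero, and service times are exponential with mean $1$. Class 1 has rate $M$ and valuation $1$. Class 2 has rate $1/M$ and valuation $\kappa M$.

The dynamic policy that reserves the last idle unit for class 2 earns $\rho_0+\kappa$ in the limit $M\to\infty$. A static policy under which class 1 offers load $\rho$ earns at most
$$
\frac{\rho+\kappa}{\varphi(\rho)}\ \le\ \frac1{\varphi'(\rho_0)}\ =\ (\rho_0+\kappa)\big(1-B_C(C-1)\big).
$$
Choosing the resource that minimizes $1-B_{C_j}(C_j-1)$ completes the proof. ∎

## 5. Conclusion

Static prices remain effective when reusable resources substitute for one another. On every network they retain three quarters of the profit, market share, and service level of dynamic pricing, class by class. When each pool has at least six units, their worst case is exactly that of a single resource.

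Three questions remain open. First, when some pool has at most five units, our constant is tight for the simultaneous guarantee under longest-idle assignment. Profit alone, or another assignment rule, may permit more. Second, the target sales rates come from a concave program, but the prices come from a fixed point that we have not shown to be computable in polynomial time. Third, our service times depend on the resource and not on the class. Class-dependent durations destroy the representation (4) and would need a different argument.

## Appendix. Additional Proofs

### Proof of Lemma 1

Let $J_i(t)$ and $Q_i(t)$ be the resource and quote that $\pi$ would select for a class-$i$ arrival at time $t$. Over $[0,H]$, let $o_{ij}^H$, $x_{ij}^H$, and $a_j^H$ be the expected time averages of
$$
\mathbf 1\{J_i(t)=j\},\qquad \Lambda_iQ_i(t)\mathbf 1\{J_i(t)=j\},\qquad \mathbf 1\{j\text{ is available at }t\}.
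$$
Since arrivals are Poisson, $x_{ij}^H$ is the expected sales rate. Let $(o,x,a)$ be a limit of these averages along a sequence $H\to\infty$. The first three constraints in (1) and the bounds on market share and service level are immediate.

By Jensen's inequality, the revenue rate from the pair $(i,j)$ is at most $\Lambda_io^H_{ij}R_i\big(x^H_{ij}/(\Lambda_io^H_{ij})\big)$. Passing to the limit along the same sequence gives both profit bounds.

It remains to prove the capacity constraint. Let $D$ be a service time on resource $j$, and fix $M>0$. Sum $\min\{D,M\}$ over the rentals of $j$ that start by time $H$. At most $C_j$ of them are unfinished at $H$, so the sum is at most the total busy time in $[0,H]$ plus $C_jM$.

At most $C_j-1$ units are busy whenever $j$ is available. Each service time is independent of the decision to start it. Hence
$$
\mathbb E[\min\{D,M\}]\sum_i x_{ij}^H\ \le\ C_j-a_j^H+C_jM/H .
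$$
Let $H\to\infty$ and then $M\to\infty$. ∎

### Proof of Lemma 2

This is the distribution of Adan and Weiss (2012) in continuous coordinates, and we verify it directly. Write $\Phi(x)$ for $\Phi(t(x))$, and let $D_e$ be a service time of unit $e$.

All clocks increase at unit speed. Clock $e$ jumps to $-D_e$ at the total rate of the lists that would select it. For almost every $x$, this rate is $\partial_e\Phi(x)$. The generator is therefore
$$
\mathcal Ag(x)=\sum_e\Big[\partial_eg(x)+\partial_e\Phi(x)\big(\mathbb E\,g(x_{-e},-D_e)-g(x)\big)\Big].
$$
Let
$$
f(x)=e^{-\Phi(x)}\prod_e\mathbb P(D_e>-x_e).
$$
This function is integrable, because all resources considered are active and all mean service times are finite.

Take a compactly supported $g\in C^1$. Fix $e$ and all coordinates other than $x_e$, and regard $g$ and $\Phi$ as functions of $s=x_e$. The function $\Phi$ is constant for $s\le0$ and tends to infinity as $s\to\infty$. Up to a factor that does not depend on $s$, the integral of the $e$-th term of $\mathcal Ag$ against $f$ is the sum of
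$$
\begin{aligned}
\int_{-\infty}^0 g'(s)\,e^{-\Phi(0)}\,\mathbb P(D_e>-s)\,ds&=e^{-\Phi(0)}\big(g(0)-\mathbb Eg(-D_e)\big),\\
\int_0^\infty(g'-g\,\Phi')\,e^{-\Phi}\,ds&=-e^{-\Phi(0)}g(0),\\
\mathbb Eg(-D_e)\int_0^\infty\Phi'e^{-\Phi}\,ds&=e^{-\Phi(0)}\,\mathbb Eg(-D_e).
\end{aligned}
$$
These add to zero, so $\int f\,\mathcal Ag=0$. Thus $f$ is a time-independent solution of the forward equation.

The motion between jumps is a translation, and the total jump rate is bounded. The forward equation therefore has a unique solution for each initial law, by Duhamel's formula and Gronwall's inequality in total variation. So $f$, once normalized, is stationary.

Finally, $\Phi$ depends only on the positive parts of the clocks, and $\int_{-\infty}^0\mathbb P(D_e>-s)\,ds=m_{j(e)}$. Replacing $\mathbb P(D_e>-s)$ by $\mathbf 1\{s>-m_{j(e)}\}$ thus leaves the law of the positive parts unchanged. ∎

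### Proof of Lemma 3

We use the continuous four functions theorem (Karlin and Rinott 1980). It states that if nonnegative measurable functions on $\mathbb R^d$ satisfy
$$
u_1(y)\,u_2(y')\le u_3(y\wedge y')\,u_4(y\vee y')\quad\text{for all }y,y',
$$
then $\int u_1\int u_2\le\int u_3\int u_4$. Here $\wedge$ and $\vee$ denote the coordinatewise minimum and maximum.

We measure the other coordinates relative to $T_j$. For $c\ge0$ and $y=(y_k)_{k\ne j}$, put $y_j=0$ and
$$
f_c(y)=e^{-\Phi(y+c\mathbf 1)}\prod_{k\ne j}h_k(y_k+c).
$$
We claim that
$$
f_c(y)\,f_0(y')\ \le\ f_c(y\wedge y')\,f_0(y\vee y'). \tag{11}
$$
Every log-concave function $\eta:\mathbb R\to[0,\infty)$ satisfies
$$
\eta(b+c)\,\eta(b')\ \le\ \eta\big((b\wedge b')+c\big)\,\eta(b\vee b'). \tag{12}
$$
This is an equality if $b\le b'$. Otherwise the two arguments on the right lie between those on the left and have the same sum, so it follows from log-concavity.

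Inequality (12) gives (11) for each factor $h_k$. For the factor of $e^{-\Phi}$ that belongs to a list $S'$, apply (12) with
$$
\eta(s)=e^{-\lambda_{S'}s^+},\qquad b=\max_{k\in S'}y_k,\qquad b'=\max_{k\in S'}y'_k .
$$
The maximum of $y\vee y'$ over $S'$ equals $b\vee b'$. The maximum of $y\wedge y'$ over $S'$ is at most $b\wedge b'$. Since $\eta$ is nonincreasing, this factor also satisfies (11). Multiplying the factors proves the claim.

Let $A=\{y:y_k\le0\text{ for all }k\in S\setminus\{j\}\}$, and define $F(c)=\int f_c$ and $F_A(c)=\int_Af_c$. If $y'\in A$, then $y\wedge y'\in A$. So the four functions theorem applies to $f_c$, $f_0\mathbf 1_A$, $f_c\mathbf 1_A$, and $f_0$. It gives
$$
F(c)\,F_A(0)\ \le\ F_A(c)\,F(0). \tag{13}
$$

The function $\Phi$ does not depend on $t_j$ when $t_j\le0$. Let $\nu=\int_{-m_j}^0h_j$. Up to the common normalizing constant of (4),
$$
1-\beta_j=\int_0^\infty h_jF,\qquad w_j(S)=\int_0^\infty h_jF_A,\qquad \beta_j=\nu F(0),\qquad \beta(S)=\nu F_A(0).
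$$
Multiplying (13) by $\nu h_j(c)$ and integrating over $c>0$ gives $(1-\beta_j)\beta(S)\le w_j(S)\beta_j$. ∎

### Proof of Lemma 4

Write $C=C_j$, $m=m_j$, and $h=h_j$. Given $T_j=t$, the other $C-1$ coordinates of $Y$ in pool $j$ are independent and uniform on $(-m,t)$. The mean number of idle units is therefore $\mathbb E\,\iota(T_j)$, where
$$
\iota(t)=1+(C-1)\frac{t}{m+t}\ \text{ for } t>0,\qquad \iota(t)=0\ \text{ for } t\le 0.
$$
The function $\iota$ is nondecreasing.

The density of $T_j$ is proportional to $h(t)F(t^+)$, with $F$ as in the previous proof. Marginals of log-concave functions are log-concave (Prékopa 1973), so $F$ is log-concave on $[0,\infty)$.

Let $T^\circ$ have density proportional to $h(t)e^{-\rho t^+/m}$. This is (4) for an isolated pool with offered load $\rho$. In that pool, the probability of $k$ idle units is proportional to $\binom Ck m^{C-k}\,k!\,(m/\rho)^k$, which is the Erlang law. Thus
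$$
\mathbb P(T^\circ\le0)=B_C(\rho)=\beta_j,\qquad \mathbb E\,\iota(T^\circ)=C-L_C(\rho).
$$

On $(-m,0]$, the densities of $T_j$ and $T^\circ$ are multiples of $h$ with equal mass, so they coincide there. For $t\ge0$, the logarithm of their ratio is
$$
\log\frac{F(t)}{F(0)}+\frac{\rho t}{m}.
$$
This function is concave and vanishes at $0$. It is therefore nonnegative on an initial interval and negative afterwards. Both densities have total mass one, so $T_j$ is stochastically smaller than $T^\circ$. Hence $\mathbb E\,\iota(T_j)\le C-L_C(\rho)$. ∎

### Proof of Lemma 5

In this proof and the next, let $B=B_C(\rho)$, $I=C-L_C(\rho)$, and $\Gamma=1+(C-1)B$. By (2),
$$
1-\psi_C(\rho)=\frac{BI}{\Gamma}. \tag{14}
$$
For $\rho>0$, view the Erlang system as $C$ identical single-unit resources that appear on every list. Each unit is idle with probability $y=I/C$. Each serves a fraction $(1-B)/C$ of the arrivals. Lemma 3 gives $(1-B)/B\ge Cy/(1-y)$. Hence
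$$
\frac\Gamma B=\frac{1-B}{B}+C\ \ge\ \frac{C}{1-y}\ \ge\ 4Cy=4I,
$$
and so $\psi_C(\rho)\ge3/4$. Finally, $\psi_1(0)=1$ and $\psi_1(1)=3/4$. ∎

### Proof of Lemma 6

The number $K$ of idle units in the Erlang system has the law
$$
\mathbb P(K=k)=\frac1Z\,\frac{C!}{(C-k)!}\,\rho^{-k},\qquad Z=\frac1B,
$$
and its mean is $I$. Let $v$ be its variance. Differentiating in $\rho$ gives $\rho B'=BI$ and $\rho I'=-v$.

Put $d=\rho-(C-1)\ge0$. The identity $I=C-\rho+\rho B$ and its derivative give
$$
\Gamma-I=d(1-B)\ge0,\qquad v=C-I(I+d).
$$

**The case $C\ge6$.** By (14),
$$
\rho\,\frac{d}{d\rho}\log\big(1-\psi_C(\rho)\big)=\frac I\Gamma-\frac vI\ \le\ -\frac\Delta I,
\qquad\text{where }\ \Delta=v-I=C-I(I+d+1).
$$
We show that $\Delta\ge0$ for all $\rho\ge C-1$. Then $\psi_C$ is nondecreasing on this range, and $\alpha_C=\psi_C(C-1)=1-B_C(C-1)$.

Consider a zero of $\Delta$ with $d>0$. There $\rho I'=-I$, so
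$$
\Delta'=-I'(2I+d+1)-I=\frac I\rho\,(2I+2-C).
$$
At such a zero we also have $I(I+1)<C$. Hence $2I+1<\sqrt{4C+1}\le C-1$, where the last inequality uses $C\ge6$. So $\Delta'<0$ at every zero with $d>0$.

On the other hand, as $\rho\to\infty$,
$$
\Delta=\mathbb E[K(K-1)]-I^2=C(C-2)\rho^{-2}+O(\rho^{-3}),
$$
which is eventually positive. If $\Delta$ were negative at some $\rho\ge C-1$, its next zero would have $d>0$ and $\Delta'\ge0$. This is impossible, so $\Delta\ge0$.

At $\rho=C-1$, write $\ell=\rho B$, so that $I=1+\ell$. The inequality $\Delta\ge0$ becomes $\rho\ge\ell^2+3\ell+1$. The right-hand side is at least $5\ell$. Thus $B_C(C-1)\le1/5$.

**The cases $C=4,5$.** By (14), the inequality $\psi_C(\rho)\ge15/19$ is equivalent to
$$
H_C(\rho):=\rho^4\big[4Z(Z+C-1)-19ZI\big]\ \ge\ 0 .
$$
Expanding gives
$$
\begin{aligned}
H_4(\rho)={}&16\rho^4+4\rho^3-152\rho^2-504\rho+\frac{3072}\rho+\frac{4608}{\rho^2}+\frac{4608}{\rho^3}+\frac{2304}{\rho^4},\\
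H_5(\rho)={}&20\rho^4+25\rho^3-180\rho^2-1180\rho-2240+\frac{5880}\rho+\frac{38400}{\rho^2}\\
&+\frac{76800}{\rho^3}+\frac{115200}{\rho^4}+\frac{115200}{\rho^5}+\frac{57600}{\rho^6}.
\end{aligned}
$$
We have $H_4(3)>259$ and $H_4'(3)>-472$. For $\rho\ge3$, we also have $H_4''(\rho)\ge192\rho^2+24\rho-304\ge1496$. Therefore
$$
H_4(\rho)\ \ge\ 259-\frac{472^2}{2\cdot1496}\ >\ 0\qquad\text{for }\rho\ge3 .
$$
The function $H_5$ is convex on $[4,\infty)$, with $H_5(4)>2526$ and $H_5'(4)>620$. It is therefore positive on that interval. ∎
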